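\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\setlist[enumerate,1]{label={\upshape(\arabic*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem*{organization}{Organization}
\newtheorem*{conventions}{Conventions and notation}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\DeclareMathOperator{\Filt}{\mathsf{Filt}}
\newcommand{\bcount}{\mathrm b}
\newcommand{\m}{\mathfrak m}

\title{Counting brick chain filtrations by determinants}
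\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Enomoto's theorem that a module of dimension $d$
over a finite-dimensional algebra has at most $2^{d^2}$ brick chain
filtrations. The filtrations with prescribed factor dimensions index a
nonsingular diagonal matrix of determinants, and one Laplace expansion
bounds the rank of this matrix. No algebraic geometry is needed.
The method extends to artin algebras, where it settles the finiteness
questions of Ringel and Pav\'on in their original generality.
\end{abstract}

\maketitle
\begingroup
\footnotesize
\setcounter{tocdepth}{2}
\tableofcontents
\endgroup

\section{Introduction}

A module may have infinitely many composition series, but it behaves more
rigidly once morphisms from lower factors to higher ones are forbidden.
Let $A$ be an artin algebra and $M$ a finitely generated $A$-module.
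A filtration
\[
 0=M_0\subsetneq M_1\subsetneq\cdots\subsetneq M_t=M
\]
is a \emph{brick chain filtration} if one can choose bricks
$B_1,\ldots,B_t$, that is, modules whose endomorphism rings are division
rings, so that each $M_i/M_{i-1}$ is filtered by copies of $B_i$ and
$\Hom_A(B_i,B_j)=0$ for $i<j$. We denote the number of these chains of
submodules by $\bcount_A(M)$. A \emph{torsion part} of $M$ is a submodule
which, for some torsion class, is the largest submodule of $M$ in that class.

Ringel shows that $\bcount_A(M)\geq1$ \cite[Theorem~1.2]{Ringel}.
He and Pav\'on raise the following two questions, both for artin algebras.

\begin{question}[{\cite[Section~3.2]{Ringel}; \cite[Question~2.19]{Pavon}}]
\label{ques:finite}
\leavevmode
\begin{enumerate}
\item Is $\bcount_A(M)$ always finite?
\item Does $M$ always have only finitely many torsion parts?
\end{enumerate}
\end{question}

Enomoto \cite{Enomoto} answers both affirmatively for algebras over a field.
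The purpose of this note is to give an elementary proof of his main
theorem \cite[Theorem~A]{Enomoto}.

\begin{theoremi}[= Theorem~\ref{thm:field}]
Over a finite-dimensional algebra $A$ over an arbitrary field, every module
$M$ of dimension $d$ satisfies
\[
 \bcount_A(M)\leq2^{d^2}.
\]
\end{theoremi}

The proof in \cite{Enomoto} is geometric. It shows that the terms of a
brick chain filtration are isolated points of varieties of submodules,
counts these points over the algebraic closure by applying a B\'ezout
inequality on each chart of a Grassmannian, and concludes by induction
on $d$. That paper also gives a multinomial bound for $\tau$-tilting finite
algebras, and Kronecker modules showing that the exponent must be
quadratic. We do not revisit those two results.

Our proof counts whole filtrations at once and uses only the left exactness
of $\Hom$ and the Laplace expansion. Take two brick chain filtrations of $M$
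with the same sequence of factor dimensions. They coincide exactly when
there is no nonzero morphism from a factor of the first to a later factor
of the second. Such morphisms are the solutions of a linear system in at
most $\binom d2$ unknowns, whose matrix is a difference $F-G$, with $F$
depending only on the first filtration and $G$ only on the second.
This form alone limits the number of filtrations to $4^{\binom d2}$.
There are $2^{d-1}$ sequences of factor dimensions, and Theorem~A follows.

The rank argument is borrowed from extremal combinatorics: it is a matrix
form of Lov\'asz's proof \cite{Lovasz} of the subspace version of
Bollob\'as's two families theorem \cite{Bollobas}. See also Frankl
\cite{Frankl} for the triangular version for sets, and Solymosi
\cite{Solymosi} for a related result on sums of square matrices.
Detecting $\Hom$-vanishing by a determinant is familiar from Schofield's
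semi-invariants \cite{Schofield}. The observation that $\Hom_A(U,M/V)=0$
forces $U\subseteq V$ also underlies \cite[Theorem~2.5]{Enomoto}.
What we add is the application of the two families argument to the factors
of filtrations. The proofs below do not rely on any of these references.

The argument compares abstract modules rather than points of a variety.
It therefore adapts to algebras that contain no field, and answers both
parts of Question~\ref{ques:finite} as they were posed.

\begin{theoremi}[= Theorem~\ref{thm:artin}]
Let $A$ be an artin algebra over a commutative artinian ring $R$, and let
$M$ be an $A$-module of length $d$ over $R$. Then $\bcount_A(M)\leq2^{d^2}$,
and $M$ has only finitely many torsion parts.
\end{theoremi}

\begin{organization}
Section~\ref{sec:field} contains the complete proof of Theorem~A.
Section~\ref{sec:artin} deduces Theorem~B from the same rank bound by passing
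to residue fields.
\end{organization}

\begin{conventions}
Modules are finitely generated right modules. A \emph{filtration} of $M$ is
a strictly increasing chain of submodules from $0$ to $M$; the zero module
has exactly one, with $t=0$. For a class $\mathcal X$ of modules,
$\Filt\mathcal X$ is the class of modules having a filtration with all
factors isomorphic to members of $\mathcal X$. Superscripts $u,v$ are
indices, not powers.
\end{conventions}

\section{The bound over a field}\label{sec:field}

We first bound the size of a family of modules with a triangular pattern
of $\Hom$-vanishing, and then show that the factors of filtrations form
such a family. In this section, $A$ is a finite-dimensional algebra over
a field $k$.

\subsection{A rank bound for Hom-vanishing}

The counting is done by the following lemma. Its bound does not involve
the dimension of the target space, and this is why Theorem~A does not
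involve the algebra.

\begin{lemma}\label{lem:rank}
Let $F_1,\ldots,F_r,G_1,\ldots,G_r$ be linear maps $k^n\to k^m$.
Suppose that $F_u-G_v$ is injective when $u=v$ and is not injective when
$u<v$. Then $r\leq\binom{2n}{n}\leq4^n$.
\end{lemma}

\begin{proof}
If $n=0$, then every map is injective and $r\leq1$. Assume $n\geq1$ and
regard the maps as $m\times n$ matrices. Let $Z$ be an $n\times m$ matrix
of independent indeterminates, and consider the $r\times r$ matrix
$C=(c_{uv})$ over the field $k(Z)$ given by
\[
 c_{uv}=\det\bigl(Z(F_u-G_v)\bigr)
       =\det\begin{pmatrix}ZF_u&I_n\\ ZG_v&I_n\end{pmatrix}.
\]
The two determinants agree, as one sees by subtracting the lower block row
from the upper one.

If $u<v$, then $F_u-G_v$ kills a nonzero vector, so $c_{uv}=0$.
The polynomial $c_{uu}$ is nonzero, because it takes the value $1$ when $Z$
is replaced by a left inverse of $F_u-G_u$. Thus $C$ is triangular with
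nonzero diagonal entries, and it has rank $r$.

Now expand the second determinant along its first $n$ rows. This gives
\[
 c_{uv}=\sum_J p_{uJ}\,q_{Jv},
\]
where $J$ runs over the $n$-element subsets of the $2n$ columns, $p_{uJ}$
is the minor of $(ZF_u\ \ I_n)$ on $J$, and $q_{Jv}$ is the signed minor of
$(ZG_v\ \ I_n)$ on the complement of $J$. Hence $C$ is the product of the
matrices $(p_{uJ})$ and $(q_{Jv})$, and its rank is at most $\binom{2n}{n}$.
\end{proof}

The equations defining module homomorphisms have exactly the form required
by the lemma.

\begin{proposition}\label{prop:families}
Fix integers $s_1,\ldots,s_t\geq0$ and put $n=\sum_{i<j}s_is_j$.
For $1\leq u\leq r$, let $X_1^u,\ldots,X_t^u$ be $A$-modules with
$\dim_kX_i^u=s_i$, and set
\[
 H(u,v)=\bigoplus_{i<j}\Hom_A(X_i^u,X_j^v).
\]
If $H(u,u)=0$ for all $u$ and $H(u,v)\neq0$ for all $u<v$, then $r\leq4^n$.
\end{proposition}

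\begin{proof}
Identify each $X_i^u$ with $k^{s_i}$ as a vector space, in any way, and let
$X_i^u(a)$ be the linear map by which $a\in A$ acts. The space
$V=\bigoplus_{i<j}\Hom_k(k^{s_i},k^{s_j})$ has dimension $n$.
Choose a basis $a_1,\ldots,a_e$ of $A$, and define linear maps
$F_u,G_v\colon V\to V^{\oplus e}$ on $\phi=(\phi_{ij})_{i<j}$ by
\[
 F_u(\phi)=\bigl(\phi_{ij}\circ X_i^u(a_h)\bigr)_{i<j,\ 1\leq h\leq e},
 \qquad
 G_v(\phi)=\bigl(X_j^v(a_h)\circ\phi_{ij}\bigr)_{i<j,\ 1\leq h\leq e}.
\]
The equation $F_u(\phi)=G_v(\phi)$ says that every
$\phi_{ij}\colon X_i^u\to X_j^v$ is $A$-linear. So $\Ker(F_u-G_v)=H(u,v)$,
and Lemma~\ref{lem:rank} applies.
\end{proof}

\subsection{Counting filtrations}

We compare two filtrations through the morphisms between their factors.
The next lemma is standard, and holds over any ring.

\begin{lemma}\label{lem:compare}
\leavevmode
\begin{enumerate}
\item\label{item:filt} If $\Hom_A(X,Y)=0$ for all $X\in\mathcal X$ and
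$Y\in\mathcal Y$, then the same holds for all $X\in\Filt\mathcal X$ and
$Y\in\Filt\mathcal Y$.
\item\label{item:contain} Let $(M_i)_{i=0}^t$ and $(N_i)_{i=0}^t$ be
filtrations of $M$ with $\Hom_A(M_i/M_{i-1},N_j/N_{j-1})=0$ for all $i<j$.
Then $M_p\subseteq N_p$ for every $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Use the left exactness of $\Hom_A$ in each variable and induct on the
number of factors.

(2) The module $M_p$ is filtered by the $M_i/M_{i-1}$ with $i\leq p$, and
$M/N_p$ is filtered by the $N_j/N_{j-1}$ with $j>p$. By (1), the natural map
$M_p\to M/N_p$ is zero.
\end{proof}

Following \cite[Section~10.1]{Ringel}, call a filtration $(M_i)_i$
\emph{solid} if $\Hom_A(M_i/M_{i-1},M_j/M_{j-1})=0$ whenever $i<j$.
Brick chain filtrations are solid by Lemma~\ref{lem:compare}\ref{item:filt},
and we count this larger class.

\begin{theorem}\label{thm:field}
An $A$-module $M$ of dimension $d$ has at most $2^{d^2}$ solid filtrations.
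In particular,
\[
 \bcount_A(M)\leq2^{d^2}.
\]
\end{theorem}

\begin{proof}
The case $d=0$ is clear, so let $d\geq1$. Fix a sequence $(s_1,\ldots,s_t)$
of positive integers with sum $d$. Take any $r$ distinct solid filtrations
$(M_i^u)_{i=0}^t$, $1\leq u\leq r$, whose factors $X_i^u=M_i^u/M_{i-1}^u$
have dimensions $s_i$. We use the notation of Proposition~\ref{prop:families}.

Solidity means that $H(u,u)=0$. If $H(u,v)=0$, then
Lemma~\ref{lem:compare}\ref{item:contain} gives $M_p^u\subseteq M_p^v$ for
every $p$. Both sides have dimension $s_1+\cdots+s_p$, so the filtrations
are equal and $u=v$. Proposition~\ref{prop:families} therefore yields
\[
 r\leq4^{\sum_{i<j}s_is_j}=2^{d^2-\sum_is_i^2}\leq2^{d^2-d}.
\]
There are $2^{d-1}$ sequences of positive integers with sum $d$. Hence $M$
has at most $2^{d-1}\cdot2^{d^2-d}\leq2^{d^2}$ solid filtrations.
\end{proof}

\begin{remark}
For $t=2$, the proof shows that at most $4^{s(d-s)}$ submodules $U$ of
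dimension $s$ satisfy $\Hom_A(U,M/U)=0$. The B\'ezout inequality gives the
finer intermediate estimate $\binom ds2^{s(d-s)}$
\cite[Proposition~3.2]{Enomoto}. We do not recover that estimate, and
Theorem~A does not need it.
\end{remark}

\section{Finiteness over artin algebras}\label{sec:artin}

We now prove Theorem~B. Let $R$ be a commutative artinian ring, let $A$ be
an $R$-algebra that is finitely generated as an $R$-module, and write
$\ell_R$ for length over $R$. The factors of a filtration need no longer be
vector spaces, so we apply Proposition~\ref{prop:families} to smaller
modules that detect the same $\Hom$-vanishing.

Every torsion part $U$ of $M$ satisfies $\Hom_A(U,M/U)=0$. Indeed, let $U$ be
the largest submodule of $M$ in a torsion class $\mathcal T$, and let $V/U$
be the image of a morphism $U\to M/U$. Then $V\in\mathcal T$ by closure under
quotients and extensions, so $V=U$. Theorem~B thus follows from the next
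statement.

\begin{theorem}\label{thm:artin}
Let $M$ be an $A$-module with $\ell_R(M)=d$.
\begin{enumerate}
\item We have $\bcount_A(M)\leq2^{d^2}$.
\item Only finitely many submodules $U\subseteq M$ satisfy $\Hom_A(U,M/U)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Step 1: the case of a local ring.}
Suppose that $R$ is local. Its maximal ideal $\m$ is nilpotent, and
$\overline A=A/A\m$ is a finite-dimensional algebra over $k=R/\m$.

(1) An element of $\m$ acts on a brick as a nilpotent endomorphism, hence as
zero. So every brick is an $\overline A$-module. For each brick chain
filtration of $M$, choose bricks $B_1,\ldots,B_t$ as in the definition and
record the sequence of dimensions $s_i=\dim_kB_i$. The $s_i$ are positive
and their sum is at most $d$. Such a sequence is determined by the set of its
partial sums in $\{1,\ldots,d\}$, so at most $2^d$ sequences occur.

Fix one sequence, and take $r$ distinct filtrations $(M_i^u)_{i=0}^t$ giving
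it, with chosen bricks $B_i^u$. Number them so that
$w_u=\sum_p\ell_R(M_p^u)$ satisfies $w_1\geq\cdots\geq w_r$. Form the spaces
$H(u,v)$ of Proposition~\ref{prop:families} over $\overline A$, with
$X_i^u=B_i^u$. Then $H(u,u)=0$ by definition. If $u<v$ and $H(u,v)=0$, the
two parts of Lemma~\ref{lem:compare} give $M_p^u\subseteq M_p^v$ for all $p$.
Since $w_u\geq w_v$, these inclusions are equalities, a contradiction.
Hence $r\leq4^{\sum_{i<j}s_is_j}\leq4^{\binom d2}$, and
$\bcount_A(M)\leq2^d\cdot4^{\binom d2}=2^{d^2}$.

(2) For $A$-modules $X$ and $Y$, consider the $\overline A$-modules
$\overline X=X/X\m$ and $\underline Y=\{y\in Y\mid y\m=0\}$.
The space $\Hom_{\overline A}(\overline X,\underline Y)$ is identified with
the set of elements of $\Hom_A(X,Y)$ annihilated by $\m$. As $\m$ is nilpotent,
\begin{equation}\label{eq:residue}
 \Hom_A(X,Y)=0\quad\Longleftrightarrow\quad
 \Hom_{\overline A}(\overline X,\underline Y)=0.
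\end{equation}
Sort the submodules $U$ with $\Hom_A(U,M/U)=0$ by the three integers
$\ell_R(U)$, $s_1=\dim_k\overline U$ and $s_2=\dim_k\underline{M/U}$, all of
which lie between $0$ and $d$. Let $U_1,\ldots,U_r$ be distinct members of one
class. For $u\neq v$, equality of lengths gives $U_u\not\subseteq U_v$, so
$\Hom_A(U_u,M/U_v)\neq0$. By \eqref{eq:residue},
Proposition~\ref{prop:families} applies with $t=2$, $X_1^u=\overline{U_u}$ and
$X_2^u=\underline{M/U_u}$. Thus $r\leq4^{s_1s_2}$, and each of the finitely
many classes is finite.

\textbf{Step 2: products of local rings.}
In general $R$ is a finite product of local rings, and we induct on the
number of factors. A decomposition $R=R'\times R''$ gives $A=A'\times A''$
and $M=M'\oplus M''$, and splits every submodule as $U=U'\oplus U''$. Since
\[
 \Hom_A(U,M/U)=\Hom_{A'}(U',M'/U')\oplus\Hom_{A''}(U'',M''/U''),
\]
assertion (2) follows by induction.

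For (1), we may assume that $d'=\ell_{R'}(M')$ and $d''=\ell_{R''}(M'')$ are
both positive. A brick is indecomposable, so it is a module over $A'$ or
over $A''$. At each step of a brick chain filtration $(M_i)_i$, therefore,
exactly one of $M_i'$ and $M_i''$ grows. After repetitions are removed, these
two chains are brick chain filtrations of $M'$ and $M''$. They determine
$(M_i)_i$ once we specify the steps at which $M_i'$ grows, which form a subset
of $\{1,\ldots,d\}$. Using $d=d'+d''\leq2d'd''$, we obtain
\[
 \bcount_A(M)\leq2^d\,\bcount_{A'}(M')\,\bcount_{A''}(M'')
 \leq2^{2d'd''+(d')^2+(d'')^2}=2^{d^2}.\qedhere
\]
\end{proof}

\end{document}
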